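\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\row}[1]{\lvert #1 \rvert_{\infty}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Operators and idempotents with fixed diagonal]{Operators and idempotents with fixed diagonal and the homotopy problem \\ in infinite dimensions}
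\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the orthonormal bases of $\ell^2$ in which a tuple of self-adjoint operators has a given diagonal form a contractible set in the norm topology, provided that the diagonal stays uniformly inside the essential numerical range. For Riesz bases the same holds for every bounded diagonal and every operator that is not a compact perturbation of a scalar. We also determine the weak homotopy type of the set of idempotents with an arbitrary fixed diagonal, over the real and the complex field, in finite and in infinite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $(x_j)$ of unit vectors in a Hilbert space is a unit-norm tight frame with bound $A$ if
\[
\sum_j |\ip{y,x_j}|^2=A\norm{y}^2\quad\text{for every vector } y.
\]
Its Gram matrix is then $A$ times a projection with constant diagonal $1/A$. Similarly, the mixed Gram matrix of two dual frames is an idempotent, whose diagonal lists the inner products of corresponding vectors. Homotopy problems for frames thus lead to the problem of deforming an operator without changing its diagonal.

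Giol, Kovalev, Larson, Nguyen and Tener~\cite{GKLNT} proved two theorems of this kind. The projections in $M_{2n}(\C)$ with diagonal $1/2$ form a path-connected set, and so do the idempotents in $M_n(\C)$ with any fixed diagonal. The first theorem has been extended considerably in finite dimensions. Cahill, Mixon and Strawn~\cite{CMS} treated all constant diagonals over both fields, and Needham and Shonkwiler~\cite{NS} treated arbitrary spectra and diagonals over $\C$. Further real cases and higher homotopy groups are studied in~\cite{CNS,Ma}. The infinite-dimensional versions of the two theorems were left open in~\cite{GKLNT}, where projections with diagonal $1/2$ are joined by norm-continuous paths only under a $2$-paving hypothesis. The \emph{existence} of operators with a given diagonal in infinite dimensions is much better understood, see~\cite{He,Ka,LW,MT}.

We consider the infinite-dimensional problem for general operators, and for several of them at once. Let $\K$ be $\R$ or $\C$, and let $\HS=\ell^2(\N;\K)$ with standard basis $(e_j)$. All sets of operators, including the unitary group $U(\HS)$ and the invertible group $GL(\HS)$, carry the norm topology. The diagonal of a tuple $T=(T_1,\dots,T_m)$ in $B(\HS)$ is
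\[
E(T)=(\ip{Te_j,e_j})_{j\in\N}\in\ell^\infty(\K^m),
\qquad\text{where } \ip{T\xi,\xi}=(\ip{T_i\xi,\xi})_{i=1}^m
\]
and $\K^m$ has the Euclidean norm. For self-adjoint $T_i$, the essential numerical range $W_e(T)\subset\R^m$ is the set of limits of $\ip{T\xi_n,\xi_n}$ along orthonormal sequences $(\xi_n)$. For $d\in\ell^\infty(\R^m)$ put
\[
\rho(d)=\inf_j\dist(d_j,\R^m\setminus W_e(T)),\qquad \D=\{d:\rho(d)>0\}.
\]
The set $U_T(d)=\{u\in U(\HS):E(u^*Tu)=d\}$ parametrizes the orthonormal bases in which $T$ has diagonal $d$.

\begin{thm}\label{unitary}
Let $T$ be a tuple of self-adjoint operators on $\HS$. There is a continuous map $r\colon U(\HS)\times\D\to U(\HS)$ such that $r(u,d)\in U_T(d)$ and
\begin{equation}\label{holder}
\norm{r(u,d)-u}\le 2\left(\frac{\norm{E(u^*Tu)-d}}{\rho(d)}\right)^{1/2}.
\end{equation}
Consequently $U_T(d)$ is an absolute retract for every $d\in\D$. In particular, it is contractible and locally contractible.
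\end{thm}

Over $\C$, arbitrary tuples are covered by taking real and imaginary parts. The case of a single projection shows that the projections on $\HS$ with diagonal $1/2$ form a contractible set, as do the unit-norm tight frames with a given bound (Corollary~\ref{frames}). The exponent $1/2$ in~\eqref{holder} is optimal.

M\"uller and Tomilov~\cite{MT}, extending work of Herrero~\cite{He}, showed over $\C$ that $U_T(d)$ is nonempty whenever the $d_j$ are interior points of $W_e(T)$ and
\begin{equation}\label{blaschke}
\sum_j\dist(d_j,\partial W_e(T))=\infty.
\end{equation}
One might expect contractibility under the same assumption. This is false: by Proposition~\ref{counter}, the set $U_T(d)$ can then have infinitely many components.

Our second result replaces unitary equivalence by similarity. Here the diagonal is unrestricted, in the spirit of Fillmore's theorem on matrices~\cite{Fi}. Write $\kappa(g)=\norm{g}\norm{g^{-1}}$ and $GL_T(d)=\{g\in GL(\HS):E(g^{-1}Tg)=d\}$.

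\begin{thm}\label{similarity}
Let $1,T_1,\dots,T_m\in B(\HS)$ be linearly independent modulo the compact operators. There are a constant $C$ and a continuous map $r\colon GL(\HS)\times\ell^\infty(\K^m)\to GL(\HS)$ such that $r(g,d)\in GL_T(d)$ and
\begin{equation}\label{holder2}
\norm{r(g,d)g^{-1}-1}\le\exp\Big(C\sqrt{\kappa(g)\norm{E(g^{-1}Tg)-d}}\Big)-1.
\end{equation}
Consequently $GL_T(d)$ is an absolute retract for every $d\in\ell^\infty(\K^m)$.
\end{thm}

The hypothesis is necessary. If $\alpha_0+\sum_i\alpha_iT_i$ is compact, then $GL_T(d)$ is empty unless $\alpha_0+\sum_i\alpha_id_{j,i}\to0$ as $j\to\infty$.

For idempotents we also treat the cases that this hypothesis excludes. For $1\le k\le\infty$, let $Q_k(d)$ be the set of idempotents on $\HS$ with rank $k$, infinite nullity and diagonal $d$. The map $q\mapsto 1-q$ reduces finite nullity to finite rank. Loreaux and Weiss~\cite{LW} proved over $\C$ that every bounded sequence is the diagonal of an idempotent, and that for finite $k$ the obvious necessary conditions $d\in\ell^1$ and $\sum d_j=k$ imply $Q_k(d)\neq\emptyset$. Denote the range projection of $q$ by $[q]$, and the set of rank $k$ projections by $G(k,\HS)$. For $I\subset\N$ let
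\[
\Y_k(I)=\{(p,(\xi_j)_{j\in I})\in G(k,\HS)\times\HS^I:\ p\xi_j=\xi_j,\ \norm{\xi_j}=1\},
\]
with the product topology. This is a bundle over $G(k,\HS)$ whose fiber is a product of spheres.

\begin{thm}\label{idempotents}
Let $d\in\ell^\infty(\K)$ and $I=\{j:d_j\ne0\}$.
\begin{enumerate}[\upshape(i)]
\item The set $Q_\infty(d)$ is an absolute retract, hence contractible.
\item If $1\le k<\infty$, $d\in\ell^1$ and $\sum d_j=k$, then
\[
Q_k(d)\to\Y_k(I),\qquad q\mapsto\big([q],(qe_j/\norm{qe_j})_{j\in I}\big),
\]
is a weak homotopy equivalence.
\end{enumerate}
\end{thm}

This settles the question of~\cite{GKLNT} about idempotents.

\begin{cor}\label{components}
Let $\K=\C$. Two idempotents on $\HS$ with diagonal $d$ are joined by a path of idempotents with diagonal $d$ if and only if they have the same rank and the same nullity. The set of all idempotents with diagonal $d$ has exactly two path components if one of the sequences $d$, $1-d$ is zero or lies in $\ell^1$ and sums to a positive integer. For every other bounded $d$ it is contractible.
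\end{cor}

The same holds over $\R$, except that idempotents of rank or nullity one are further separated by signs (Remark~\ref{real}).

The proof of Theorem~\ref{unitary} changes a diagonal entry by rotating a basis vector toward an auxiliary vector on which $T$ has a suitable value. This device is familiar from~\cite{He,MT}, where bases are built inductively. To obtain norm estimates we rotate all basis vectors at once, toward auxiliary vectors whose span is almost orthogonal to each of them. Such vectors are constructed, with continuous dependence on parameters, in Section~\ref{prelim}. A rotation of size about $\sqrt\epsilon$ then removes an error of size $\epsilon$ up to an arbitrarily small remainder, and we iterate as in Nash's $C^1$ embedding theorem~\cite{Na}. Sections~\ref{secunitary}, \ref{secsim} and~\ref{secidem} contain the proofs of the three theorems. We do not decide for which $T$ contractibility persists when $\rho(d)=0$, and we do not treat similarity orbits of general compact operators.

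In Section~\ref{secfinite} we return to matrices. There we identify the homotopy type of the set of idempotents with fixed diagonal, and find the exact connectivity of its map to the Grassmannian.

\section{Preliminaries}\label{prelim}

\subsection{Absolute retracts and Kuiper's theorem}

A nonempty metrizable space is an \emph{absolute retract} if every continuous map into it from a closed subset of a metric space extends continuously to the whole space. Absolute retracts are contractible and locally contractible, and their retracts are again absolute retracts. A contractible open subset of a Banach space is an absolute retract. See~\cite{Hu} for these facts.

Kuiper's theorem~\cite{Ku} states that $GL(\HS)$ is contractible over both fields. Thus $GL(\HS)$ is an absolute retract, and by polar decomposition so is $U(\HS)$.

\begin{lemma}\label{section}
Let $p_0$ be a projection of infinite rank and nullity. On the set of idempotents of infinite rank and nullity there is a continuous map $s$ into $GL(\HS)$ such that $s(q)^{-1}p_0s(q)=q$, and $s(q)$ is unitary when $q$ is a projection.
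\end{lemma}

\begin{proof}
The map $u\mapsto u^*p_0u$ makes $U(\HS)$ a locally trivial bundle over the projections of infinite rank and nullity. Its fiber $U(\HS)\times U(\HS)$ is contractible. A locally trivial bundle with contractible fiber and paracompact base has a section~\cite{Do}, and this defines $s$ on projections.

For an idempotent $q$, the projection $[q]=q(q+q^*-1)^{-1}$ depends continuously on $q$. The operator $x=q-[q]$ satisfies $[q]x=x$ and $x[q]=0$. Hence $(1+x)^{-1}=1-x$ and $(1-x)[q](1+x)=q$. Put $s(q)=s([q])(1+x)$.
\end{proof}

\subsection{Isometries with small rows}

For $x\in B(\HS)$ let
\[
\row{x}=\sup_j\norm{x^*e_j},
\]
which is the norm of $x$ as an operator from $\ell^2$ to $\ell^\infty$. Clearly
\begin{equation}\label{rows}
\row{x}\le\norm{x},\qquad \row{xy}\le\row{x}\norm{y},\qquad \norm{E(x)}\le\min(\row{x},\row{x^*}).
\end{equation}
We identify bounded scalar sequences with diagonal operators. We also identify a finite or countable sum $\HS\oplus\HS\oplus\cdots$ with $\HS$ through a bijection of the standard bases. If $a$ is a bounded column of operators $a_1,a_2,\dots$, then $\row{ax}=\sup_i\row{a_ix}$.

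The next lemma is a form of the classical fact that the inclusion of $\ell^2$ in $\ell^\infty$ is strictly singular.

\begin{lemma}\label{flat}
Let $a_1,\dots,a_N\in B(\HS)$, let $\eta>0$, and let $L\subset\HS$ be a closed infinite-dimensional subspace. There is an isometry $R\colon\HS\to L$ with $\row{a_iR}\le\eta$ for all $i$.
\end{lemma}

\begin{proof}
By forming a column we may assume that there is one operator $a$. Let $(\xi_n)$ be an orthonormal sequence in $L$. Since $a\xi_n\to0$ weakly, we can pass to a subsequence for which the finite sets $\{j:|\ip{a\xi_n,e_j}|>2^{-n}\}$, $n\ge1$, are pairwise disjoint. Then $\sum_n|\ip{a\xi_n,e_j}|\le\norm a+1$ for every $j$. Define an isometry by
\[
Re_l=M^{-1/2}(\xi_{(l-1)M+1}+\dots+\xi_{lM}).
\]
We have $\norm{(aR)^*e_j}\le\sum_l|\ip{aRe_l,e_j}|\le M^{-1/2}(\norm a+1)$, which is at most $\eta$ for large $M$.
\end{proof}

We need $R$ to depend continuously on a parameter ranging over a space that is neither separable nor finite-dimensional.

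\begin{lemma}\label{select}
Let $Z$ be a metric space, and let $a_1,\dots,a_N\colon Z\to B(\HS)$ and $\eta\colon Z\to(0,\infty)$ be continuous. There is a continuous map $R\colon Z\to B(\HS)$ such that each $R(z)$ is an isometry and $\row{a_i(z)R(z)}\le\eta(z)$ for all $i$ and $z$.
\end{lemma}

\begin{proof}
After forming a column and dividing by $\eta$, we have one map $a$ and $\eta=1$. Choose a locally finite partition of unity $(\phi_\alpha)$ on $Z$ and points $z_\alpha$ such that $\norm{a(z)-a(z_\alpha)}\le1/2$ whenever $\phi_\alpha(z)>0$. For each nonempty finite set $\sigma$ of indices put
\[
\psi_\sigma=|\sigma|\,\Big(\min_{\alpha\in\sigma}\phi_\alpha-\max_{\alpha\notin\sigma}\phi_\alpha\Big)_+ ,
\]
where an empty maximum is $0$. These functions, the coordinates of the barycentric subdivision, are continuous and form a locally finite family.

Fix $z$. List the positive values of the $\phi_\alpha(z)$ as $t_1\ge\dots\ge t_l$, with corresponding indices $\alpha_1,\dots,\alpha_l$, and let $t_{l+1}=0$. Then $\psi_\sigma(z)=n(t_n-t_{n+1})$ for $\sigma=\{\alpha_1,\dots,\alpha_n\}$, and $\psi_\sigma(z)=0$ for all other $\sigma$. Therefore $\sum_\sigma\psi_\sigma(z)=1$. Moreover, the sets $\sigma$ with $\psi_\sigma(z)>0$ have distinct cardinalities and all contain $\alpha_1$.

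Let $L_1,L_2,\dots$ be mutually orthogonal closed infinite-dimensional subspaces of $\HS$. By Lemma~\ref{flat} there are isometries $R_\sigma\colon\HS\to L_{|\sigma|}$ with
\[
\row{a(z_\alpha)R_\sigma}\le2^{-|\sigma|-1}\quad\text{for all }\alpha\in\sigma.
\]
The map $R=\sum_\sigma\sqrt{\psi_\sigma}\,R_\sigma$ is continuous. At the point $z$ its nonzero terms have orthogonal ranges, so $R(z)$ is an isometry. Finally,
\[
\row{a(z)R(z)}\le\norm{a(z)-a(z_{\alpha_1})}+\row{a(z_{\alpha_1})R(z)}\le\frac12+\sum_{n\ge1}2^{-n-1}=1.\qedhere
\]
\end{proof}

\section{Self-adjoint tuples with fixed diagonal}\label{secunitary}

\subsection{Proof of Theorem~\ref{unitary}}

Let $W$ be the interior of $W_e(T)$. We may assume that it is nonempty. The following lemma is well known over $\C$ (compare~\cite{MT}), and we give a proof that covers both fields.

\begin{lemma}\label{compress}
For any $\lambda_1,\lambda_2,\ldots\in W$ there are isometries $J_1,J_2,\dots$ of $\HS$ such that $J_\mu^*J_\nu=\delta_{\mu\nu}1$ and $J_\mu^*T_iJ_\nu=\delta_{\mu\nu}\lambda_{\nu,i}1$ for all $\mu,\nu,i$.
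\end{lemma}

\begin{proof}
We claim that for $\lambda\in W$, every closed subspace $L$ of finite codimension contains a unit vector $\xi$ with $\ip{T\xi,\xi}=\lambda$. Projecting an orthonormal sequence onto $L$ and normalizing shows that every point of $W_e(T)$ is a limit of values $\ip{T\xi,\xi}$ at unit vectors of $L$. Take an $m$-simplex with vertices in $W_e(T)$ and with $\lambda$ in its interior. Choose unit vectors $\xi_0,\dots,\xi_m\in L$ successively, each orthogonal to the earlier ones and to their images under all $T_i$. We can make the points $\ip{T\xi_n,\xi_n}$ so close to the vertices that $\lambda$ is a convex combination $\sum t_n\ip{T\xi_n,\xi_n}$. Then $\xi=\sum\sqrt{t_n}\,\xi_n$ proves the claim.

Now enumerate the pairs $(\nu,j)$. Use the claim to choose unit vectors $J_\nu e_j$ on which $T$ has the value $\lambda_\nu$, each orthogonal to the earlier ones and to their images under all $T_i$.
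\end{proof}

In what follows, inequalities between functions on $Z$ hold pointwise, and the variable $z$ is usually suppressed.

\begin{lemma}\label{step}
Let $Z$ be a metric space. Let $u\colon Z\to U(\HS)$, $d\colon Z\to\D$ and $\epsilon,\epsilon'\colon Z\to(0,\infty)$ be continuous, with $\norm{E(u^*Tu)-d}\le\epsilon$. There is a continuous $v\colon Z\to U(\HS)$ such that
\[
\norm{E(v^*Tv)-d}\le\epsilon'\qquad\text{and}\qquad\norm{v-u}\le\sqrt{2\epsilon/\rho(d)}.
\]
\end{lemma}

\begin{proof}
Put $T_0=1$, $\widetilde T_i=u^*T_iu$ and $a=E(u^*Tu)$. Define $\theta\in(0,\pi/2)$ and $b\in\ell^\infty(\R^m)$ by
\[
\tan^2\theta=2\epsilon/\rho(d),\qquad b=d+\cot^2\theta\,(d-a).
\]
Since $\rho$ is $1$-Lipschitz and $\norm{b-d}\le\rho(d)/2$, the map $b$ is continuous with values in $\D$. Also
\begin{equation}\label{convex}
a\cos^2\theta+b\sin^2\theta=d.
\end{equation}

We first construct an isometry which compresses $\widetilde T$ to $b$ and has small rows. Cover $W$ by interiors of $m$-simplices contained in $W$. Take a countable locally finite partition of unity subordinate to this cover, and multiply each member by the barycentric coordinates of its simplex. This gives points $\lambda_\nu\in W$ and a locally finite family of continuous functions $\varphi_\nu\ge0$ on $W$ with
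\[
\sum_\nu\varphi_\nu(x)=1,\qquad\sum_\nu\varphi_\nu(x)\lambda_\nu=x\qquad(x\in W).
\]
Let $c_\nu$ be the diagonal operator with entries $\varphi_\nu(b_j)^{1/2}$. Locally in $z$, all the points $b_j(z)$ lie in one compact subset of $W$. So each $c_\nu$ is norm-continuous, and locally only finitely many of them are nonzero. In particular $M=\sum_\nu2^\nu\norm{c_\nu}$ is a positive continuous function.

Let $J_\nu$ be given by Lemma~\ref{compress}, and set $\eta=\epsilon'/\sum_{i=1}^m(1+9\norm{T_i})$. Apply Lemma~\ref{select}, with tolerance $\eta/M$, to the $m+1$ columns $(2^{-\nu}u^*T_iJ_\nu)_{\nu\ge1}$, $0\le i\le m$. With the resulting $R$ define
\[
S=u^*\sum_\nu J_\nu Rc_\nu .
\]
Then $S$ is continuous, and
\begin{equation}\label{S}
S^*S=1,\qquad \ip{\widetilde T_iSe_j,Se_j}=b_{j,i}\ \ (i\ge1),\qquad\row{\widetilde T_iS}\le\eta\ \ (i\ge0).
\end{equation}

Next we rotate. Let $P=SS^*$, $V=S(1-P)$ and $K=V-V^*$. We have $V^2=0$, $V^*V=1-P$ and $VV^*\le P$, so $K$ is a skew-adjoint contraction. Thus $w=\exp(\theta K)$ is unitary and $\norm{w-1}\le\theta\le\tan\theta$. If $P\xi=0$, then $K\xi=S\xi$ and $KS\xi=-\xi$. Hence $w$ agrees with $\cos\theta+S\sin\theta$ on $\ker P$. Since $\norm{Pe_j}=\norm{S^*e_j}\le\eta$ by~\eqref{S}, it follows that
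\[
\norm{we_j-\zeta_j}\le3\eta,\qquad\text{where }\zeta_j=\cos\theta\,e_j+\sin\theta\,Se_j .
\]
As $\norm{\zeta_j}\le2$, the numbers $\ip{\widetilde T_iwe_j,we_j}$ and $\ip{\widetilde T_i\zeta_j,\zeta_j}$ differ by at most $9\eta\norm{T_i}$. By~\eqref{convex} and~\eqref{S},
\[
|\ip{\widetilde T_i\zeta_j,\zeta_j}-d_{j,i}|=|\sin2\theta\,\operatorname{Re}\ip{\widetilde T_iSe_j,e_j}|\le\eta\qquad(1\le i\le m).
\]
By the choice of $\eta$, the map $v=uw$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary}]
Let $\epsilon_0(u,d)=\norm{E(u^*Tu)-d}$, and let $Z\subset U(\HS)\times\D$ be the open set where $\epsilon_0>0$. Put $\epsilon_n=16^{-n}\epsilon_0$. Starting from $u_0(u,d)=u$, Lemma~\ref{step} produces continuous maps $u_n\colon Z\to U(\HS)$ with
\[
\norm{E(u_n^*Tu_n)-d}\le\epsilon_n,\qquad\norm{u_{n+1}-u_n}\le4^{-n}\sqrt{2\epsilon_0/\rho(d)}.
\]
They converge locally uniformly to a continuous map $r$ with $r(u,d)\in U_T(d)$. It satisfies~\eqref{holder} because $4\sqrt2/3<2$. Outside $Z$ put $r(u,d)=u$. By~\eqref{holder} the extended map is continuous. For fixed $d$ it is a retraction of the absolute retract $U(\HS)$ onto $U_T(d)$.
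\end{proof}

\begin{rmk}
The exponent in~\eqref{holder} cannot be raised. Let $p$ be the infinite direct sum of $2\times2$ matrices with all entries $1/2$, and let $\zeta_\pm=(e_1\pm e_2)/\sqrt2$. If $p'=v^*pv$, with $v$ unitary, has constant diagonal $1/2+\epsilon$, then
\[
1+2\epsilon=\norm{p'\zeta_+}^2+\norm{p'\zeta_-}^2\le1+\norm{p'-p}^2\le1+4\norm{v-1}^2 .
\]
\end{rmk}

\subsection{Projections and tight frames}

Frames are topologized by the operator norm of their analysis operators $y\mapsto(\ip{y,x_j})_j$.

\begin{cor}\label{frames}
If $d$ is a real sequence with $\inf_jd_j(1-d_j)>0$, then the set $P(d)$ of projections on $\HS$ with diagonal $d$ is an absolute retract. For every $A\ge1$, the unit-norm tight frames for $\HS$ with bound $A$ form a contractible set.
\end{cor}

\begin{proof}
Every $p\in P(d)$ has infinite rank and nullity, since $\tr p=\tr(1-p)=\infty$. Let $p_0$ and $s$ be as in Lemma~\ref{section}. Then $W_e(p_0)=[0,1]$, so $U_{p_0}(d)$ is an absolute retract. The map $s\colon P(d)\to U_{p_0}(d)$ has the left inverse $u\mapsto u^*p_0u$, so $P(d)$ is homeomorphic to a retract of $U_{p_0}(d)$.

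After scaling the analysis operator by $A^{-1/2}$, the frames in question are the isometries $v$ with $E(vv^*)=1/A$. For $A=1$ they form $U(\HS)$. For $A>1$, fix an isometry $v_0$ with $v_0v_0^*=p_0$. Then $(p,w)\mapsto s(p)^*v_0w$ is a homeomorphism from $P(1/A)\times U(\HS)$ onto the set of these isometries.
\end{proof}

\subsection{Diagonals that approach the boundary}

The obstruction in the next example is an index, akin to the integer in Kadison's description of the diagonals of projections~\cite{Ka,Ar}.

\begin{prop}\label{counter}
Let $T$ be a self-adjoint operator with spectrum $\{-1,0,1\}$, all three eigenvalues having infinite multiplicity. There is a sequence $d$ in the interior of $W_e(T)=[-1,1]$ which satisfies~\eqref{blaschke} and for which $U_T(d)$ has infinitely many connected components.
\end{prop}

\begin{proof}
Split $\N$ into infinite sets $I_+,I_0,I_-$. Put $d_j=0$ on $I_0$, and put $d_j=\pm(1-2^{-n})$ if $j$ is the $n$th element of $I_\pm$. The indices in $I_0$ ensure~\eqref{blaschke}.

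Let $p$ be the projection onto $\ker(T-1)$. Since $1-p\le1-T$, every $u\in U_T(d)$ satisfies
\[
\sum_{j\in I_+}\norm{(1-p)ue_j}^2\le\sum_{n\ge1}2^{-n}=1 .
\]
So the operator $x_u=pu|_{\ell^2(I_+)}\colon\ell^2(I_+)\to\Ran p$ has $1-x_u^*x_u$ compact, and is therefore semi-Fredholm. Its index is a locally constant function of $u\in U_T(d)$.

Let $f$ be the projection onto the span of the unit vector $(2^{-n/2})_{n\ge1}$. Let $y_N$ be the direct sum of $N$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and an infinite zero matrix. The operator $(1-f)\oplus y_N\oplus(f-1)$ on $\ell^2(I_+)\oplus\ell^2(I_0)\oplus\ell^2(I_-)$ has diagonal $d$ and equals $u^*Tu$ for some unitary $u$. For this $u$, the kernel of $x_u$ has dimension $1$ and its cokernel has dimension $N$. So the index takes infinitely many values.
\end{proof}

\section{Similarities with fixed diagonal}\label{secsim}

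Throughout this section $T_0=1,T_1,\dots,T_m$ are linearly independent modulo the compact operators. The proof of Theorem~\ref{similarity} rests on analogues of Lemmas~\ref{compress} and~\ref{step}.

\begin{lemma}\label{biorth}
There are $J,B_0,\dots,B_m\in B(\HS)$ with $B_iT_kJ=\delta_{ik}1$ for $0\le i,k\le m$.
\end{lemma}

\begin{proof}
Let $G(\xi)$ be the Gram matrix of $T_0\xi,\dots,T_m\xi$, so that $\ip{G(\xi)\alpha,\alpha}=\norm{\sum\alpha_kT_k\xi}^2$. Let $\Gamma$ be the set of limits of $G(\xi_n)$ along weakly null sequences. Given two weakly null sequences $(\xi_n)$ and $(\xi_n')$, we can pass to a subsequence of the second so that $\ip{T_k\xi_n,T_i\xi_n'}\to0$ for all $i,k$. Hence $\Gamma$ is closed under addition. For $\alpha\ne0$ the operator $\sum\alpha_kT_k$ is not compact, so some element of $\Gamma$ does not annihilate $\alpha$. As the elements of $\Gamma$ are positive semidefinite, one of maximal rank is positive definite.

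Projecting the corresponding sequence and normalizing, we find $c>0$ such that every closed subspace of finite codimension contains a unit vector $\xi$ with $G(\xi)\ge c1$. Choose such vectors $\xi_n$ successively, with $\xi_n\perp T_i^*T_k\xi_l$ for all $l<n$ and all $i,k$. Define an isometry by $Je_n=\xi_n$. The spaces $\operatorname{span}\{T_0\xi_n,\dots,T_m\xi_n\}$ are mutually orthogonal, so the operator
\[
\HS^{m+1}\to\HS,\qquad(\zeta_0,\dots,\zeta_m)\mapsto\sum_kT_kJ\zeta_k,
\]
is bounded below by $\sqrt c$. Let $B_0,\dots,B_m$ be the components of a bounded left inverse.
\end{proof}

\begin{lemma}\label{step2}
There is a constant $C_0$, depending only on $T$, with the following property. Let $Z$ be a metric space. Let $g\colon Z\to GL(\HS)$, $d\colon Z\to\ell^\infty(\K^m)$ and $\epsilon,\epsilon'\colon Z\to(0,\infty)$ be continuous, with $\norm{E(g^{-1}Tg)-d}\le\epsilon$. Then there is a continuous $w\colon Z\to GL(\HS)$ such that
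\[
\norm{E((wg)^{-1}Twg)-d}\le\epsilon',\qquad\norm{w^{\pm1}-1}\le\exp\big(C_0\sqrt{\kappa(g)\epsilon}\big)-1 .
\]
\end{lemma}

\begin{proof}
Fix operators as in Lemma~\ref{biorth}. Write $d-E(g^{-1}Tg)=(c_1,\dots,c_m)$, where the $c_i$ are diagonal operators of norm at most $\epsilon$. Let $t=(\epsilon\norm g/\norm{g^{-1}})^{1/2}$, and let $\eta$ be a positive continuous function to be specified later. Lemma~\ref{select} gives a continuous family of isometries $R$ with
\begin{equation}\label{thin}
\row{g^{-1}T_kJR}\le\eta,\qquad\row{(B_lT_kg)^*R}\le\eta\qquad(0\le k,l\le m).
\end{equation}
Define
\[
x=tJR,\qquad y=t^{-1}\sum_{l=1}^mc_lR^*B_l,\qquad P=\sum_{k=0}^mT_kJRR^*B_k .
\]
Lemma~\ref{biorth} yields $Px=x$, $yP=y$, $yx=0$, and $yT_ix=c_i$ for $1\le i\le m$. Consequently the operators
\[
X=xg^{-1}(1-P),\qquad Y=(1-P)gy
\]
satisfy $X^2=Y^2=YX=0$. So $w=(1+X)(1-Y)$ is invertible, with $w^{-1}=1+Y-X$. By the choice of $t$, both $\norm X$ and $\norm Y$ are at most $\frac12C_0\sqrt{\kappa(g)\epsilon}$ for a constant $C_0$ depending only on $T$. This proves the bound on $\norm{w^{\pm1}-1}$.

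Multiplying out, we get $wg=g+x-\Delta_1$ and $(wg)^{-1}=g^{-1}+y-\Delta_2$, where
\begin{align*}
\Delta_1&=xg^{-1}(Pg)+(1+X)(1-P)g(yg),\\
\Delta_2&=(g^{-1}P)gy+(g^{-1}x)g^{-1}(1-P).
\end{align*}
Therefore
\begin{multline*}
(wg)^{-1}T_iwg-g^{-1}T_ig-c_i\\
=\big(g^{-1}T_ix-\Delta_2T_iwg\big)+\big(yT_ig-(g^{-1}+y)T_i\Delta_1\big).
\end{multline*}
The first bracket is a finite sum of products whose leftmost factor has the form $g^{-1}T_kJR$. The second is a finite sum of products whose rightmost factor has the form $R^*B_lT_kg$. By~\eqref{rows} and~\eqref{thin}, we obtain $\norm{E((wg)^{-1}Twg)-d}\le M\eta$, where $M$ is a polynomial in $\norm g,\norm{g^{-1}},\epsilon,t,t^{-1}$ with positive coefficients depending only on $T$. Since $\norm R=1$, the function $M$ does not depend on $R$ or $\eta$. We may thus take $\eta=\epsilon'/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{similarity}]
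Let $Z$ be the open set of pairs $(g,d)$ where $\epsilon_0=\norm{E(g^{-1}Tg)-d}$ is positive. Put
\[
h=C_0\sqrt{\kappa(g)\epsilon_0},\qquad\epsilon_n=4^{-n}e^{-4h}\epsilon_0\quad(n\ge1).
\]
Starting from $g_0=g$, apply Lemma~\ref{step2} with $\epsilon=\epsilon_n$ and $\epsilon'=\epsilon_{n+1}$ to obtain $g_{n+1}=w_ng_n$. We claim that
\[
\norm{w_n^{\pm1}-1}\le\exp(2^{-n}h)-1 .
\]
This holds for $n=0$. If it holds for all indices below $n$, then $\kappa(g_n)\le e^{4h}\kappa(g)$, so $C_0\sqrt{\kappa(g_n)\epsilon_n}\le2^{-n}h$ and it holds for $n$.

Hence $g_n$ and $g_n^{-1}$ converge locally uniformly on $Z$. The limit $r=\lim g_n$ is continuous, satisfies $r(g,d)\in GL_T(d)$, and obeys~\eqref{holder2} with $C=2C_0$. Put $r(g,d)=g$ outside $Z$. By~\eqref{holder2} the extension is continuous, and $r(\cdot,d)$ retracts $GL(\HS)$ onto $GL_T(d)$.
\end{proof}

\section{Homotopy type of idempotents with fixed diagonal}\label{secidem}

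Part (i) of Theorem~\ref{idempotents} will follow at once from Theorem~\ref{similarity}. For part (ii) we pass to pairs of dual frames. Fix $1\le k<\infty$ and $d\in\ell^1$ with $\sum d_j=k$. Let $\Sph$ be the unit sphere of $\K^k$. Regard $u=(u_j)\in\ell^2(\K^k)$ as the operator $\HS\to\K^k$ with $ue_j=u_j$. Inner products are linear in the first variable. Define
\[
\X=\{(u,v)\in\ell^2(\K^k)\times\ell^2(\K^k):\ip{u_j,v_j}=d_j\text{ for all }j\},
\]
\[
\mu(u,v)=uv^*=\sum_ju_jv_j^*,\qquad\F=\{(u,v)\in\X:\mu(u,v)=1\}.
\]
Note that $\tr\mu=k$ on $\X$.

\begin{lemma}\label{spheres}
The map $\X\to\Sph^I$, $(u,v)\mapsto(u_j/|u_j|)_{j\in I}$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
Consider the quadric $\{(a,b)\in\K^k\times\K^k:\ip{a,b}=\delta\}$. If $\delta=0$, shrink it linearly to the origin. If $\delta\ne0$, first move $b$ along a segment to $\bar\delta a/|a|^2$, its orthogonal projection onto $\K a$. Then follow the path $(\tau a,b/\tau)$, with $\tau$ running from $1$ to $|\delta|^{1/2}/|a|$. This is a strong deformation retraction onto the sphere
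\[
\{(|\delta|^{1/2}\omega,\ \bar\delta|\delta|^{-1/2}\omega):\omega\in\Sph\}.
\]
In both cases $\max(|a|,|b|)$ never increases.

Perform these deformations in all coordinates of $\X$ simultaneously. The resulting homotopy is continuous in each coordinate, and its tails are dominated by those of the initial point, so it is continuous in $\ell^2$. Since $d\in\ell^1$, the map in the statement is a homeomorphism from the final image onto $\Sph^I$.
\end{proof}

\begin{lemma}\label{dual}
The inclusion $\F\subset\X$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
If $k=1$, then $\F=\X$. Let $k\ge2$. Let $Z$ be a closed ball of any finite dimension, possibly a point, and let $f\colon(Z,\partial Z)\to(\X,\F)$ be continuous. We must deform $f$, through maps of pairs, to a map into $\F$.

The traceless $k\times k$ matrices are spanned by traceless matrices of rank one. So they have a basis $\xi_i\zeta_i^*$, $1\le i\le N=k^2-1$, with $|\xi_i|=1$ and $\zeta_i\perp\xi_i$. Let $\ell_i$ be the coordinate functionals of this basis.

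The set $f(Z)$ is compact in $\ell^2$, so the coordinates of $f$ tend to $0$ uniformly on $Z$. Choose distinct indices $j(n,i)$, for $n\ge0$ and $1\le i\le N$, such that for $j=j(n,i)$ the $j$th coordinate of $f$ takes values in
\[
C_j=\{(a,b):\ip{a,b}=d_j,\ |a|\le2^{-n},\ |b|\le2^{-n}\}.
\]
This set is path-connected, by the deformation in Lemma~\ref{spheres} and the connectedness of $\Sph$. Since $|d_j|\le4^{-n}$, it contains the point $(2^{-n}\xi_i,2^n\bar d_j\xi_i)$. As $Z$ is contractible, the $j$th coordinate of $f$ is homotopic within $C_j$ to the constant map at this point.

Run that homotopy during the time interval $2^{-n-1}\le t\le2^{-n}$, and keep the coordinate still at other times. Leave the coordinates that were not chosen unchanged. Because $\sum4^{-n}<\infty$, this defines a continuous homotopy $f_t\colon Z\to\X$, $0\le t\le1$, with $f_0=f$. It satisfies
\begin{equation}\label{drift}
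\norm{\mu(f_t)-\mu(f)}\le\sum_{n:\,2^{-n-1}<t}2N4^{-n}\le11Nt^2 .
\end{equation}

We now correct $\mu$. Let $(\chi_n)_{n\ge1}$ be a partition of unity on $(0,1]$ with $\chi_n(t)=0$ unless $2^{-n}<t<2^{2-n}$. For $t>0$ and a traceless matrix $\Delta$, let $f_t[\Delta]$ be obtained from $f_t=(u,v)$ by adding
\[
2^n\chi_n(t)\,\overline{\ell_i(\Delta)}\,\zeta_i
\]
to $v_{j(n,i)}$, for all $n\ge1$ and all $i$. Whenever $\chi_n(t)\ne0$ we have $u_{j(n,i)}=2^{-n}\xi_i$. Hence $f_t[\Delta]$ takes values in $\X$, and
\[
\mu(f_t[\Delta])=\mu(f_t)+\Delta,\qquad\norm{f_t[\Delta]-f_t}\le C\norm\Delta/t,
\]
with $C$ depending only on the chosen basis.

Put $h_0=f$ and $h_t=f_t[\mu(f)-\mu(f_t)]$ for $t>0$. By~\eqref{drift} this homotopy is continuous also at $t=0$. It preserves $\mu$, so it keeps $\partial Z$ in $\F$. Follow it by
\[
f_1\big[\mu(f)-\mu(f_1)+\tau(1-\mu(f))\big],\qquad0\le\tau\le1 .
\]
This second homotopy is stationary on $\partial Z$ and ends in $\F$.
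\end{proof}

\begin{proof}[Proof of Theorem~\ref{idempotents}]
(i) Let $p_0$ and $s$ be as in Lemma~\ref{section}. The operators $1$ and $p_0$ are linearly independent modulo the compact operators, so $GL_{p_0}(d)$ is an absolute retract. The map $g\mapsto g^{-1}p_0g$ sends it to $Q_\infty(d)$ and has the right inverse $s$. Thus $Q_\infty(d)$ is homeomorphic to a retract of $GL_{p_0}(d)$.

(ii) Let $\mathcal V$ be the Stiefel space of injective linear maps $\K^k\to\HS$. It is contractible, and it is a principal $GL_k(\K)$-bundle over $G(k,\HS)$. Its pullback to $Q_k(d)$ consists of the pairs $(q,\iota)$ with $\Ran\iota=\Ran q$. The map $(u,v)\mapsto(v^*u,v^*)$ identifies $\F$ with this pullback; the inverse is given by $u=\iota^{-1}q$, $v=\iota^*$. The pullback of $\mathcal V$ to $\Y_k(I)$ is identified with $\mathcal V\times\Sph^I$ by writing $\xi_j=\iota\omega_j/\norm{\iota\omega_j}$.

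Under these identifications, the map $Q_k(d)\to\Y_k(I)$ is covered by the map of principal bundles
\[
\F\to\mathcal V\times\Sph^I,\qquad(u,v)\mapsto\big(v^*,(u_j/|u_j|)_{j\in I}\big).
\]
The latter is a weak homotopy equivalence by Lemmas~\ref{spheres} and~\ref{dual}. It is the pullback of the former along a surjective fibration, so the two maps have the same homotopy fibers. Hence the former is a weak homotopy equivalence too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{components}]
Rank and nullity are locally constant on idempotents. Over $\C$ the space $\Y_k(I)$ is a bundle with path-connected base and fiber, so every nonempty $Q_k(d)$ is path-connected. Together with the symmetry $q\mapsto1-q$, this proves the first assertion.

The set $Q_\infty(d)$ is always nonempty and contractible. By Theorem~\ref{idempotents}(ii), an idempotent of finite rank with diagonal $d$ exists exactly when $d=0$, or $d\in\ell^1$ and $\sum d_j$ is a positive integer. Its rank is then $\sum d_j$. The same criterion for $1-d$ governs finite nullity, and $d$ and $1-d$ cannot both be summable.
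\end{proof}

\begin{rmk}\label{real}
Over $\R$ the fiber $\Sph^I$ is still path-connected when $k\ge2$. For $k=1$ and $j_0\in I$, the space $\Y_1(I)$ is the product of the unit sphere of $\HS$ and $\{\pm1\}^{I\setminus\{j_0\}}$. The path components of $Q_1(d)$ are therefore indexed by the signs of the entries $\ip{qe_j,e_{j_0}}$, $j\in I\setminus\{j_0\}$.
\end{rmk}

\section{Idempotents in finite dimensions}\label{secfinite}

Let $1\le k\le n-1$, and let $d\in M_n(\K)$ be a diagonal matrix of trace $k$. Let $Q(d)$ be the set of idempotents in $M_n(\K)$ with diagonal $d$, and let $G(k,n)$ be the set of rank $k$ projections. By~\cite[Theorem~6.3]{GKLNT}, the range projections of the elements of $Q(d)$ form the set
\begin{multline*}
\Omega_d=\{p\in G(k,n):\ \tr(df)=\rk(pf)\\
\text{for every diagonal projection $f$ commuting with $p$}\}.
\end{multline*}
The proof of connectedness in~\cite[Section~7]{GKLNT} lifts paths of projections that commute with no nontrivial diagonal projection. We show that a continuous lift exists over all of $\Omega_d$, although the dimension of the fibers jumps. Recall that a map is \emph{$l$-connected} if it is bijective on $\pi_i$ for $i<l$ and surjective on $\pi_l$.

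\begin{thm}\label{finite}
The map $q\mapsto[q]$ is a homotopy equivalence from $Q(d)$ to $\Omega_d$. As a map into $G(k,n)$ it is $(\gamma-1)$-connected but not $\gamma$-connected, where $\gamma=\min(k,n-k)\dim_\R\K$.
\end{thm}

In particular, if $2\le k\le n-2$, then $Q(d)$ is path-connected over $\R$ and simply connected over $\C$, whatever the diagonal.

\begin{proof}
We use the Hilbert--Schmidt norm and write $p^\perp=1-p$. The fiber over $p\in\Omega_d$ is the affine space $(p+pM_np^\perp)\cap E^{-1}(d)$. Let $\sigma(p)$ be its unique element of least norm. For the first assertion it suffices to show that $\sigma$ is continuous, since the segments from $q$ to $\sigma([q])$ then provide the required homotopy.

Fix $p\in\Omega_d$ and put $q=\sigma(p)$. Let $\mathcal A$ be the algebra of diagonal matrices commuting with $p$; it is spanned by its projections $f$. Conjugation by $1-2f$ preserves the fiber and the norm, so it fixes $q$. Hence $q$ commutes with $\mathcal A$.

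For $p'$ near $p$, let $q'$ be the idempotent with range $\Ran p'$ and kernel $\ker q$. Then $q'\to q$ as $p'\to p$, and $q'-q=(1-q)q'q$. It follows that $\tr(c(q'-q))=0$ for $c\in\mathcal A$. In other words, $\Delta=d-E(q')$ is orthogonal to $\mathcal A$.

Assume $p'$ is so close to $p$ that $|p'_{ij}|\ge|p_{ij}|/2$ for all $i,j$. A diagonal matrix $c$ is normal, so $\norm{p'c\,p'^\perp}=\norm{p'^\perp cp'}$. Thus
\[
2\norm{p'c\,p'^\perp}^2=\norm{cp'-p'c}^2=\sum_{i,j}|c_i-c_j|^2|p'_{ij}|^2\ge\tfrac14\norm{cp-pc}^2 .
\]
The linear map $c\mapsto cp-pc$ on diagonal matrices has kernel $\mathcal A$. So there is a constant $C$, depending only on $p$, such that
\[
|\tr(c^*\Delta)|\le\norm\Delta\dist(c,\mathcal A)\le C\norm\Delta\,\norm{p'c\,p'^\perp}
\]
for all diagonal $c$. The map $c\mapsto p'c\,p'^\perp$ is the adjoint of the restriction of $E$ to $p'M_np'^\perp$. By duality there is $x\in p'M_np'^\perp$ with $E(x)=\Delta$ and $\norm x\le C\norm\Delta$. The idempotent $q'+x$ lies in the fiber over $p'$ and tends to $q$. Hence $\limsup_{p'\to p}\norm{\sigma(p')}\le\norm q$. Every cluster point of $\sigma(p')$ lies in the fiber over $p$, so it equals $q$ by minimality. This proves continuity.

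The complement of $\Omega_d$ is a finite union of compact submanifolds of the form $\{p:pf=fp,\ \rk(pf)=k_1\}$, with $f\ne0,1$ a diagonal projection. Let $k_1,l_1$ be the rank and nullity of $p$ on $\Ran f$, and let $k_2,l_2$ be those on $\ker f$. The submanifold is a product of two Grassmannians, and its codimension over $\K$ is $k_1l_2+k_2l_1$. If $k_1,k_2\ge1$, this is at least $n-k$. If $k_1=0$, then $l_1\ge1$ and it is at least $k$; the case $k_2=0$ is symmetric. So the real codimension is at least $\gamma$, and by transversality the inclusion $\Omega_d\subset G(k,n)$ is $(\gamma-1)$-connected.

Finally, suppose that $k\le n-k$, and choose $j$ with $d_j\ne0$. The tautological bundle on $G(k,n)$ has real rank $\gamma$, and its top Stiefel--Whitney class is nonzero, as one sees by restricting to the projective space of hyperplanes in $\K^{k+1}$. Its pullback to $Q(d)$ has the nowhere vanishing section $q\mapsto qe_j$. So the induced map on $H^\gamma(\,\cdot\,;\Z/2)$ is not injective, whereas a $\gamma$-connected map induces an injection. If $k>n-k$, choose $j$ with $d_j\ne1$ and apply the same argument to the section $q\mapsto(1-q^*)e_j$ of the orthogonal complement of the tautological bundle.
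\end{proof}

\end{document}
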